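\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
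\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\begin{document}

\title[Prescribed rank and $j$-invariant 1728]{Infinitely many elliptic curves with prescribed rank and $j$-invariant 1728 over every number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every number field $K$ we find infinitely many elliptic curves with $j$-invariant $1728$, none of them a base change from a proper subfield, of each exact rank $0,1,2,3,4$ if $i\notin K$, and of each exact rank $0,2,4,6,8$ if $i\in K$. We also obtain exact rank $10$ whenever $i\in K$ and $y^2=x^3-x$ has positive rank over $K$. The ranks are computed by 2-isogeny descent, and the curves are supplied by Kai's theorems on prime elements.
\end{abstract}

\maketitle

\section{Introduction}

It is not known, for any number field $K$, which integers are the rank of infinitely many elliptic curves over $K$. Rank $0$ always occurs infinitely often, by Mazur and Rubin \cite{MR}, and so does rank $1$, by Koymans and Pagano \cite{KP} and by Zywina \cite{Zy1}. Zywina settled rank $2$ over $\Q$ in \cite{Zy2}, and all ranks up to $4$ over every number field in \cite{Zy4}, using families whose $j$-invariant varies. Achenjang and Woo \cite{AW} then found quadratic twist families over $\Q$ with infinitely many members of rank exactly $2$.

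This paper concerns the curves with $j$-invariant $1728$, that is, the quartic twists
\[
E_b:\ y^2=x^3+bx,\qquad b\in K^\times/K^{\times4}.
\]
If $i\in K$, then $E_b(K)$ is a $\Z[i]$-module and its rank is even. Following Savoie, we say that a curve is \emph{genuinely defined over} $K$ if it does not come from a proper subfield by base change. Savoie proved that infinitely many $E_b$ genuinely defined over $\Q(i)$ have rank exactly $2$ \cite{Sa1}, and later did the same for ranks $4$ and $6$ \cite{Sa2}. Over $\Q$, rank $1$ occurs infinitely often (see Monsky \cite{Mo}), and Mestre \cite{Me} and Kihara \cite{Ki} gave families of rank at least $4$ and $6$. However, it is remarked in \cite{Sa2} that no theorem appears to give exact rank $2$ or $3$ over $\Q$ in this family.

Our main result has no hypothesis on the field. Put $e_K=2$ if $i\in K$ and $e_K=1$ otherwise.

\begin{thm}\label{thm-main}
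Let $K$ be a number field and let $0\le r\le4$. There are infinitely many pairwise non-isomorphic elliptic curves $E$, genuinely defined over $K$, with $j$-invariant $1728$ and
\begin{equation}\label{eq-goal}
E(K)\cong\Z^{e_Kr}\oplus\Z/2\Z,\qquad \Sh(E/K)[2]=0.
\end{equation}
\end{thm}

In particular, the exact ranks $2$, $3$ and $4$ occur infinitely often over $\Q$, and all even ranks up to $8$ occur infinitely often over every number field containing $i$. For many fields we can go one step further.

\begin{thm}\label{thm-ten}
Suppose that $i\in K$ and that $y^2=x^3-x$ has positive rank over $K$. Then Theorem \ref{thm-main} also holds for $r=5$, so infinitely many such curves have rank exactly $10$.
\end{thm}

This applies to every $K\supseteq\Q(i,\sqrt d)$ with $d$ a congruent number, for example $d=5$. It does not apply to $\Q(i)$ itself, where we do not obtain rank $10$.

Both theorems come from one criterion. Let $D=c\,\ell_1\cdots\ell_m\in K[s,t]$ be a square-free form of positive degree divisible by $4$, where $c\in K^\times$, the forms $\ell_1,\dots,\ell_{m-1}$ are linear, and $\ell_m$ is linear or irreducible quadratic. We regard subsets $J\subseteq\{1,\dots,m\}$ as vectors in $\F_2^m$, put $\ell_J=\prod_{j\in J}\ell_j$, and call $J$ \emph{even} if $\deg\ell_J$ is even. If $J$ is even and $\ell_k$ is linear, choose a zero $Z_k\in K^2\setminus\{0\}$ of $\ell_k$ and set
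\[
r_k(J)=\begin{cases}\ell_J(Z_k)&\text{if }k\notin J,\\ (D/\ell_J)(Z_k)&\text{if }k\in J.\end{cases}
\]
Let $\cC(D)$ be the space of even $J$ for which all the ratios $r_k(J)/r_l(J)$ are squares in $K(i)$. Modulo squares, these ratios do not depend on the coordinates or on the scaling of the $\ell_j$ and $Z_k$. Call $J$ a \emph{support} if there is an identity
\begin{equation}\label{eq-support}
D=fg,\qquad fu^4+g=w^2\qquad\text{in }K(i)[s,t]
\end{equation}
with $f$ a constant multiple of $\ell_J$. For $u=1$ these are the square-split factorizations of \cite{Sa2}. Let $\cM(D)$ be the span of the supports and of $\mathbf 1=\{1,\dots,m\}$.

\begin{thm}\label{thm-criterion}
Suppose that $\dim\cC(D)\le r+1\le\dim\cM(D)$ and $\{m\}\notin\cC(D)$. Then infinitely many pairwise non-isomorphic curves $E_{D(P)}$ with $P\in K^2$ are genuinely defined over $K$ and satisfy \eqref{eq-goal}.
\end{thm}

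To prove Theorem \ref{thm-criterion}, we make the values $\ell_k(P)$ prime away from a finite set of places, which we enlarge until the Selmer groups are as small as possible. This strategy goes back to Swinnerton-Dyer (see \cite{CSS}). It was made unconditional in \cite{KP,Zy1,Zy4,Sa2} by means of Kai's Green--Tao--Ziegler theorem for number fields \cite{Kai}.

Our form for $r=4$ has a quadratic factor, which that theorem does not allow. Over $\Q$, Achenjang and Woo \cite{AW}, building on Green and Sawhney \cite{GS}, obtain simultaneous prime values of linear forms and one definite quadratic form. We let the quadratic form have one additional small prime factor, and show that this does no harm to the descent. A Cauchy--Schwarz argument of the kind used by K\'atai \cite{Ka} and by Frantzikinakis and Host \cite{FH} then reduces the problem to linear forms, over any number field.

\section{Torsion points and fields of definition}

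Two local conditions take care of the torsion and of the field of definition.

\begin{lem}\label{lem-torsion}
Let $p,p'$ be distinct odd primes that split completely in $K$, and let $b\in K^\times$. Suppose that above each of $p,p'$ there is one place with $v(b)\equiv1\pmod 4$, and that $v(b)\equiv0\pmod4$ at the other places above $pp'$. Then $E_b(K)_{\rm tors}\cong\Z/2\Z$, and $E_b$ is genuinely defined over $K$.
\end{lem}

\begin{proof}
At the distinguished place $v\mid p$ the reduction has type III, so $E_b(K_v)$ has a pro-$p$ subgroup of index $2$. The same holds for $p'$, so $(0,0)$ generates the torsion. If $E_b$ came from $K_0\subsetneq K$, then $b\in K_0^\times K^{\times4}$. Some place $v'\ne v$ has the same restriction to $K_0$ as $v$, and it would satisfy $v'(b)\equiv v(b)\pmod4$, a contradiction.
\end{proof}

\section{Bounding the rank via 2-isogeny descent}\label{sec-descent}

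\subsection{The two Selmer groups}
For a field $F\supseteq K$ and $b\in F^\times$, let $W_F(b)$ be the image of the homomorphism $E_b(F)\to F^\times/F^{\times2}$ given by $(x,y)\mapsto x$ and $(0,0)\mapsto b$. Write $W_v=W_{K_v}$, and let $\Sel(b)$ be the group of classes in $K^\times/K^{\times2}$ that lie in $W_v(b)$ for all $v$. Then $\Sel(b)$ and $\Sel(-4b)$ are the Selmer groups of the dual $2$-isogenies between $E_b$ and $E_{-4b}$. By \cite[X.4 and X.6]{Sil},
\begin{equation}\label{eq-rank}
\rk E_b(K)+2=\dim W_K(b)+\dim W_K(-4b)\le\dim\Sel(b)+\dim\Sel(-4b),
\end{equation}
and equality implies $\Sh(E_b/K)[2]=0$.

By local duality, $W_v(b)$ and $W_v(-4b)$ are exact annihilators for the Hilbert symbol $(\ ,\ )_v$; see \cite{Ca}. For $v\nmid2\infty$ we have the following.
\begin{itemize}
\item[(W1)] If $v(b)=0$, then $W_v(b)$ consists of the unit classes.
\item[(W2)] If $v(b)$ is odd, then $W_v(b)=\{1,b\}$.
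\item[(W3)] If $v(b)=2$, $b\in K_v^{\times2}$ and $-1\notin K_v^{\times2}$, then $W_v(b)=\{1\}$.
\end{itemize}
The first is the case of good reduction. The others follow from duality: $W_v(-4b)$ contains $-b$, and in (W3) it also contains $2\sqrt b$.

\subsection{Computing the Selmer groups from local data}
Fix $D$ as in the introduction, and write $D^+=D$ and $D^-=-4D$. After a change of variables we may assume that
\[
\ell_k=\Nm_{K_k/K}(z_k),\qquad z_k=s-\theta_kt,\qquad K_k=K(\theta_k).
\]
Let $S_0$ be a finite set of places containing those above $2\infty$, outside which the $\theta_k$ are integral and both $c$ and the discriminant of $D(s,1)$ are units. For $v\in S_0$, fix any $P_v\in K_v^2$ with $D(P_v)\neq0$.

We add one more place, whose purpose is to exclude Selmer classes of odd degree. By class field theory there is $u_0\in\OO_K$ that generates a prime $w_0\notin S_0$ and is a square at every $v\in S_0$. By Hilbert reciprocity, every $S_0$-unit is a square at $w_0$. Put $P_{w_0}=\nu\cdot(\theta_1+u_0,1)$, where $\nu$ is a non-square unit of $K_{w_0}$. Since $\ell_k(\theta_1,1)$ is an $S_0$-unit for $k\ne1$, we get
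\begin{equation}\label{eq-witness}
D^\pm(P_{w_0})\in u_0K_{w_0}^{\times2},\qquad (u_0,\ell_k(P_{w_0}))_{w_0}=(-1)^{\deg\ell_k}.
\end{equation}

A \emph{datum} is a family $\bP=(P_v)_{v\in S}$ of points $P_v\in K_v^2$ with $D(P_v)\ne0$, extending the points just chosen, such that $S$ is finite and $u_0$ is a square at every $v\in S\setminus\{w_0\}$. A point $P\in K^2$ \emph{realizes} $\bP$ if
\begin{itemize}
\item[(R1)] $z_k(P)/z_k(P_v)$ is a fourth power in $(K_k\otimes K_v)^\times$ for all $k$ and all $v\in S$;
\item[(R2)] $P\in\OO_{K,S}^2$, and the $\ell_k(P)$ generate distinct prime ideals $p_k$ of $\OO_{K,S}$.
\end{itemize}

Let $\cG$ be the group of forms $f=u\ell_J$ modulo squares, with $u\in K^\times$ and $J=J(f)$ even. Let $\cG_S$ be the finite subgroup in which $u$ has even valuation outside $S$. Define homomorphisms $\rho_k^\pm:\cG\to K_k^\times/K_k^{\times2}$ by
\[
\rho_k^\pm f=\begin{cases}f(\theta_k,1)&\text{if }k\notin J(f),\\ (D^\pm/f)(\theta_k,1)&\text{if }k\in J(f).\end{cases}
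\]
At a prime above $v\notin S_0$, the valuation of $\rho_k^\pm f$ has the parity of $v(u)$.

Let $v\notin S_0$, and let $P\in\OO_v^2$ be primitive with $v(D(P))>0$. There is a unique pair consisting of an index $k$ and a prime $\mathfrak v\mid v$ of $K_k$ at which $z_k(P)$ is not a unit. We say that $P$ is \emph{centered at} $(k,\mathfrak v)$. In this case $(K_k)_{\mathfrak v}=K_v$, and $P$ is congruent to a unit multiple of $(\theta_k,1)$. Hence
\begin{equation}\label{eq-center}
f(P)\equiv\rho_k^\pm f\cdot D^\pm(P)^{[k\in J(f)]}\pmod{K_v^{\times2}}\qquad(f\in\cG),
\end{equation}
where the bracket is $1$ if the condition holds and $0$ otherwise.

For a datum $\bP$ and $a\in K_k^\times$, put
\[
\langle a\rangle_k=\langle a\rangle_{k,\bP}=\prod_{v\in S}\ \prod_{\mathfrak v\mid v}(a,z_k(P_v))_{\mathfrak v},
\]
where $\mathfrak v$ runs over places of $K_k$. Define
\[
\Sigma^\pm(\bP)=\{f\in\cG_S:\ f(P_v)\in W_v(D^\pm(P_v))\text{ for }v\in S,\ \ \langle\rho_k^\pm f\rangle_k=1\text{ for all }k\}
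\]
and $\sigma(\bP)=\dim\Sigma^+(\bP)+\dim\Sigma^-(\bP)$. Since $D^\pm\in\Sigma^\pm(\bP)$, we may multiply an element of this group by $D^\pm$ to arrange that a given $k$ is not in $J(f)$. The roles of the two signs are symmetric.

\begin{lem}\label{lem-realize}
If $P$ realizes $\bP$, then every class in $\Sel(D^\pm(P))$ equals $f(P)$ for some $f\in\Sigma^\pm(\bP)$.
\end{lem}

\begin{proof}
By (W1), the class is $f(P)$ with $f=u\ell_J$ and $u$ of even valuation outside $S$. By \eqref{eq-witness} and (W2), we have $(u_0,f(P))_v=1$ for all $v\in S$. By \eqref{eq-witness} and reciprocity, the Legendre symbol of $u_0$ at $p_k$ is $(-1)^{\deg\ell_k}$. Reciprocity for $(u_0,f(P))$ now shows that $J$ is even.

The conditions at $v\in S$ follow from (R1). By (R2), $P$ is primitive at $p_k$ and centered at some $(k,\mathfrak p_k)$. By (W2) and \eqref{eq-center}, $\rho_k^\pm f$ is a square at $\mathfrak p_k$. This is the only prime outside $S$ that divides $z_k(P)$, so reciprocity in $K_k$ gives $\langle\rho_k^\pm f\rangle_k=1$.
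\end{proof}

The next formula holds whether or not the datum is realized.

\begin{lem}\label{lem-reciprocity}
For every datum $\bP$ and all $f,g\in\cG_S$,
\[
\prod_{v\in S}(f(P_v),g(P_v))_v=\prod_{k\in J(g)}\langle\rho_k^+f\rangle_k\prod_{k\in J(f)}\langle\rho_k^-g\rangle_k .
\]
\end{lem}

\begin{proof}
Modulo squares, $\partial_k=(\rho_k^+f)^{[k\in J(g)]}(\rho_k^-g)^{[k\in J(f)]}$ is the tame symbol of $f(s,1)$ and $g(s,1)$ at $\theta_k$. Their tame symbol at infinity is a square, so $\prod_k\Nm_{K_k/K}\partial_k$ is a square by Weil reciprocity. We claim that for $v\notin S$ and $P\in K_v^2$ with $D(P)\ne0$,
\[
(f(P),g(P))_v=\prod_k\prod_{\mathfrak v\mid v}(\partial_k,z_k(P))_{\mathfrak v}.
\]
By what we have just seen, both sides are unchanged when $P$ is scaled, so we may take $P$ primitive. If $D(P)$ is a unit, both sides are $1$. Otherwise the claim follows from \eqref{eq-center} and $(D^+(P),D^-(P))_v=1$. Now choose $P\in K^2$ close to $P_v$ for all $v\in S$, and apply Hilbert reciprocity in $K$ and in each $K_k$.
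\end{proof}

\subsection{Adding auxiliary primes}
Let $\bP$ be a datum. A prime $\fw$ of $K_k$ is \emph{good} if it has degree one over a prime $w\notin S$ of $K$ and $u_0\in K_w^{\times2}$. Adjoining a point $P_w$ centered at $(k,\fw)$ gives a datum $\bP'$. We call the elements of $\Sigma^\pm(\bP')\setminus\cG_S$ \emph{new}. Note that $\cG_S$ has index at most $2$ in $\cG_{S\cup\{w\}}$.

For $f\in\cG_S$, passing from $\bP$ to $\bP'$ leaves $\langle\rho_j^\pm f\rangle_j$ unchanged when $j\ne k$, and multiplies it by $(\rho_k^\pm f,z_k(P_w))_\fw$ when $j=k$. So if $w(D(P_w))=1$, then (W2) and \eqref{eq-center} give
\begin{equation}\label{eq-old}
\Sigma^\pm(\bP')\cap\cG_S=\Sigma_\fw^\pm:=\{f\in\Sigma^\pm(\bP):\rho_k^\pm f\text{ is a square at }\fw\}.
\end{equation}
Let $G^\pm$ be the group of $f\in\cG$ such that $\rho_k^\pm f=1$ whenever $\ell_k$ is linear.

\begin{lem}\label{lem-minimal}
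If $\sigma(\bP)$ is minimal among all data, then $\Sigma^\pm(\bP)\subseteq G^\pm$.
\end{lem}

\begin{proof}
Suppose that $f\in\Sigma^+(\bP)$ has $a=\rho_k^+f\ne1$, with $\ell_k$ linear. We may assume $k\notin J(f)$. We have $a\ne u_0$ modulo squares, because $\langle a\rangle_k=1$ and $\langle u_0\rangle_k=-1$. Also $-1\ne u_0$ modulo squares. By Chebotarev's theorem there is a good prime $w$ of $K=K_k$ at which $a$ is not a square, and at which $-1$ is not a square if $i\notin K$. Choose $P_w$ centered at $(k,w)$ as follows. If $i\in K$, take $w(D(P_w))=1$. If $i\notin K$, take $D(P_w)$ to be a square of valuation $2$.

Let $g\in\Sigma^-(\bP')$ with $k\notin J(g)$, and apply Lemma \ref{lem-reciprocity} to $\bP'$, $f$ and $g$. The right side is $1$, and the factors on the left with $v\in S$ are $1$ by duality. Hence $(a,g(P_w))_w=1$, so $g\in\cG_S$. Thus $\Sigma^-(\bP')$ has no new elements.

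If $i\in K$, then $-4$ is a fourth power and the two signs give the same group. By \eqref{eq-old}, this group shrinks, since it loses $f$. If $i\notin K$, then $z_k(P_w)$ has even valuation, so none of the symbols $\langle\ \rangle_j$ changes for elements of $\cG_S$. Therefore $\Sigma^-(\bP')\subseteq\Sigma^-(\bP)$, while (W3) and \eqref{eq-center} give $\Sigma^+(\bP')=\Sigma_w^+\subsetneq\Sigma^+(\bP)$. In both cases $\sigma(\bP')<\sigma(\bP)$, a contradiction.
\end{proof}

We also need to insert primes that we are not free to choose.

\begin{lem}\label{lem-neutral}
For every datum $\bP$, every $k$ and every good prime $\fw$ of $K_k$, there is a point $P_w$ centered at $(k,\fw)$ with $w(D(P_w))=1$ and $\sigma(\bP')\le\sigma(\bP)$.
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer and $\nu$ a non-square unit of $K_w=(K_k)_\fw$. Let $\bP_1,\bP_2$ be obtained by adjoining $P_1=(\theta_k+\varpi,1)$ and $P_2=(\theta_k+\nu\varpi,1)$. These data have the same symbols $\langle\ \rangle_j$ for $j\ne k$. We normalize all forms below so that $k\notin J$. Each of them then has the same square class at $P_1$ and at $P_2$.

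Suppose that $P_1$ does not work, say $\dim\Sigma^+(\bP_1)>\dim\Sigma^+(\bP)$. By \eqref{eq-old}, we have $\Sigma_\fw^+=\Sigma^+(\bP)$, and $\Sigma^+(\bP_1)$ has a new element $f_1$. Modulo squares, $f_1(P_2)\equiv D(P_1)\equiv\nu D(P_2)$. It suffices to show that neither of the groups $\Sigma^\pm(\bP_2)$ has a new element.

If $g\in\Sigma^-(\bP_2)$ is new, then $g(P_2)\equiv-D(P_2)$. Lemma \ref{lem-reciprocity} for $\bP_2$, $f_1$ and $g$ gives $(\nu D(P_2),-D(P_2))_w=1$, which is false.

If $f_2\in\Sigma^+(\bP_2)$ is new, then $h=f_1f_2\in\cG_S$, and $\rho_k^+h\equiv\nu$ at $\fw$. The form $h$ satisfies the local conditions at $S$, and $\langle\rho_j^+h\rangle_{j,\bP}=1$ for $j\ne k$. Moreover, the factors above $w$ in $\langle\rho_k^+f_1\rangle_{k,\bP_1}$ and $\langle\rho_k^+f_2\rangle_{k,\bP_2}$ agree. At $\fw$, this is the identity $(a,\varpi)=(\nu a,\nu\varpi)$ for $a$ of odd valuation. At a second prime above $w$, the first entries have odd valuation and the second entries are congruent units. So $\langle\rho_k^+h\rangle_{k,\bP}=1$. Thus $h\in\Sigma^+(\bP)\setminus\Sigma_\fw^+$, a contradiction.
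\end{proof}

\section{Prime values of the factors}

We recall the results on primes that we need. Let $d=[K:\Q]$, and let $\|\cdot\|$ denote the supremum norm in an integral basis. Let $\Lambda$ be the von Mangoldt function on $\OO_K$. For $Q>2$, put $\Pi=\prod_{p<Q}p$. The Cram\'er model $\Lambda^\sharp$ is supported on the elements prime to $\Pi$, where its value is $\Pi^d/(\varphi_K(\Pi)\operatorname{res}_{s=1}\zeta_K)\asymp\log Q$.

\begin{thm}[{\cite[Theorem 1.1, its refinement with signs, and Theorem 2.2]{Kai}}]\label{thm-kai}\
\begin{itemize}
\item[(a)] Let $\psi_1,\dots,\psi_m\in\OO_K[X_1,X_2]$ have degree one and pairwise independent linear parts, and suppose that their product has no fixed prime divisor. At each real place, prescribe signs that the linear parts attain simultaneously. Then for $\gg N^{2d}/(\log N)^m$ points of $\OO_K^2$ of size at most $N$, the $\psi_k$ are prime elements with these signs.
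\item[(b)] If $(\log N)^{1/100}<\log Q<(\log N)^{1/3}$, then for all $h$ and $A$, the normalized Gowers $U^h$-norm of $\Lambda-\Lambda^\sharp$ on $\{x\in\OO_K:\|x\|\le N\}$ is $O_{K,h,A}((\log N)^{-A})$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 3.1.1]{KaiM}}]\label{thm-mitsui}
Let $L$ be a number field of degree $n$. There are $c_L,c'>0$ with the following property. Let $U\subset L\otimes\R$ be an open convex set of elements of size $O(N)$, let $\Nm\mathfrak m<e^{c'\sqrt{\log N}}$, and let $b\in(\OO_L/\mathfrak m)^\times$. Then
\[
\sum_{\substack{\beta\in U\text{ prime}\\ \beta\equiv b\ (\mathfrak m)}}\log|\Nm\beta|=\frac{c_L}{\varphi_L(\mathfrak m)}\int_U\bigl(1-\chi(y;b)|\Nm y|^{\tau-1}\bigr)\,dy+O\bigl(N^ne^{-c'\sqrt{\log N}}\bigr).
\]
Here $\tau$ is the Siegel zero of the exceptional real Hecke character modulo $\mathfrak m$, and $\chi(y;b)=\pm1$. This term is omitted if there is no such character.
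\end{thm}

Call a datum \emph{principal} if, for each $k$, the ideal $\prod\mathfrak v^{\mathfrak v(z_k(P_v))}$ of $K_k$ has a generator $\gamma_k$. The product is over the primes $\mathfrak v\mid v$ with $v\in S$ finite.

\begin{prop}\label{prop-primes}
Let $\bP$ be a principal datum.
\begin{itemize}
\item[(a)] If $\ell_m$ is linear, then $\bP$ is realized.
\item[(b)] Let $\ell_m$ be quadratic. For each good prime $\fw$ of $L=K_m$, let $\bP_\fw$ be obtained by adjoining some point $P_w$ centered at $(m,\fw)$ with $w(D(P_w))=1$. Then at least one $\bP_\fw$ is realized.
\end{itemize}
\end{prop}

\begin{proof}
Let $M\in\OO_K$ be an $S$-unit that is divisible by a high power of every finite place of $S$.

For (a), choose $P_0\in\OO_{K,S}^2$ close to $P_v$ at the finite $v\in S$. Put $P=P_0+M(X_1,X_2)$ and $\psi_k=\ell_k(P)/\gamma_k$. The $\psi_k$ have integral coefficients, and their values are prime to $M$. No $v\notin S$ is a fixed divisor, since we may take $P\equiv(1,0)\pmod v$. Apply Theorem \ref{thm-kai}(a) with the signs of $\ell_k(P_v)/\gamma_k$. Only $N^d(\log N)^{O(1)}$ points make two of the $\psi_k$ associate, so some $P$ realizes $\bP$.

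We prove (b) in three steps.

\emph{Step 1: the set-up.} Identify $K^2$ with $L$ by $P\mapsto\xi=z_m(P)/\gamma_m$. For $k<m$, the maps $\psi_k(\xi)=\ell_k(P)/\gamma_k$ are pairwise independent $K$-linear forms on $L$. There is a class $\xi_0\in(\OO_L/M)^\times$ such that, for $\xi\equiv\xi_0\pmod M$, the point $P$ is $S$-integral, (R1) holds at the finite $v\in S$, and the $\psi_k(\xi)$ are integers prime to $M$. Choose small open coordinate boxes $\Omega$ and $\Omega'\ni1$ in $L\otimes\R$, with norms bounded away from $0$, such that (R1) holds at the infinite places for all $\xi\in\R_{>0}\Omega'\Omega$.

Let $N\to\infty$. Put $Q=\exp((\log N)^{1/10})$ and $H=(\log N)^B$, where the constant $B$ will be fixed in Step 3. Let $\cA$ be the set of prime elements $\alpha\in H\Omega'$ of degree one over $K$ with $\alpha\equiv1\pmod M$. By Theorem \ref{thm-mitsui}, $|\cA|\gg H^{2d}/\log H$. Each $\alpha$ is a square at all places above $S$, so $\fw=(\alpha)$ is good, by reciprocity for $(u_0,\alpha)$.

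With $P_w$ the point attached to $\fw$, the element $\eta=z_m(P_w)/(\gamma_m\alpha)$ is a unit at both primes above $w$. Define
\[
\cB_\alpha=\{\beta\in\OO_L\cap N\Omega:\ \beta\equiv\xi_0\bmod M,\ \ \beta\bmod w\in\eta\,(\OO_L/w)^{\times4}\}.
\]
Let $P$ correspond to $\xi=\alpha\beta$ with $\beta\in\cB_\alpha$. Then $P\equiv\mu P_w\pmod w$ for a unit $\mu$. Looking at the conjugate of $\fw$ shows that $\mu$ is a fourth power. So (R1) holds at $w$, and the $\psi_k(\alpha\beta)$ are prime to $w$. If $\beta$ is a prime of degree one over $K$, then $P$ is primitive outside $S$, so the $\ell_k(P)$ are pairwise coprime there. If all the $\psi_k(\alpha\beta)$ are prime as well, then $P$ realizes $\bP_\fw$.

Put $F_\alpha(\beta)=1_{\cB_\alpha}(\beta)\prod_{k<m}\Lambda(\psi_k(\alpha\beta))$, and define $F_\alpha^\sharp$ in the same way with $\Lambda^\sharp$. For each $\alpha$, only $N^{3d/2}(\log N)^{O(1)}$ elements $\beta$ are primes of degree two over $K$ or make some $\psi_k(\alpha\beta)$ a higher prime power. So it suffices to find $C$ and $\alpha\in\cA$ with
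\begin{equation}\label{eq-target}
\sum_{\beta\text{ prime}}F_\alpha(\beta)\gg N^{2d}(\log N)^{-C}.
\end{equation}

\emph{Step 2: the bound \eqref{eq-target} holds for every $F_\alpha^\sharp$, with $C$ independent of $B$.} We sieve the primes $\beta\in\cB_\alpha$, weighted by $\log|\Nm\beta|$. For each rational prime $p<Q$, we remove those $\beta$ for which some $\psi_k(\alpha\beta)$ is not prime to $p$. The set $\cB_\alpha$ uses at least $1/16$ of the invertible classes modulo $w$, so the expected total weight is $X\asymp N^{2d}$.

Nothing is removed at primes dividing $Mw$. At any other prime $\mathfrak q$ of $K$, we remove a proportion $O(1/\Nm\mathfrak q)$ of $(\OO_L/\mathfrak q)^\times$, and the class with $P\equiv(1,0)$ survives. Hence the removed density $g(p)$ is at most $C_1/p$ and is bounded away from $1$, uniformly in $\alpha$. By the fundamental lemma \cite[Lemma 6.3]{IK}, the sifted weight is at least
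\[
\tfrac12X\prod_{p<Q}(1-g(p))-\sum_{e\mid\Pi,\ e\le Q^{O(1)}}|R_e|,
\]
where $R_e$ is the remainder for the modulus $e$. The first term is $\gg X(\log N)^{-C_1}$.

The moduli $Mwe$ have norm less than $T=\exp((\log N)^{1/5})$. Theorem \ref{thm-mitsui} gives
\[
R_e\ll Xg(e)N^{2d(\tau_e-1)}+XT\exp(-c'\sqrt{\log N}),
\]
where $\tau_e$ is the Siegel zero modulo $Mwe$, if there is one. The second terms have a negligible sum. By the Landau--Page theorem, at most one primitive real character with conductor of norm less than $T$ has a zero greater than $1-c''/\log T$, for a suitable $c''>0$. The zeros of all other characters contribute negligibly.

Let $\mathfrak f$ be the conductor of the exceptional character, and let $A$ be large. If $\Nm\mathfrak f\le(\log N)^A$, then Siegel's bound for Hecke characters \cite{Fo} gives $1-\tau\gg_A(\log N)^{-1/2}$, and the contribution is again negligible. Otherwise, $\mathfrak f\mid Mwe$ forces $e$ to be a multiple of a fixed integer $e_0$ with $e_0^{2d}\ge(\log N)^A/\Nm(Mw\OO_L)$. These $e$ contribute
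\[
\ll Xg(e_0)\prod_{p<Q}(1+g(p))\ll Xe_0^{-1/2}(\log N)^{C_1},
\]
which is negligible when $A$ is large in terms of $B$. This proves Step 2 with $C=C_1+1$.

\emph{Step 3: comparing $F_\alpha$ with $F_\alpha^\sharp$.} Write $\Delta_\alpha=F_\alpha-F_\alpha^\sharp$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-cs}
\Bigl|\sum_{\beta\text{ prime}}\sum_{\alpha\in\cA}\Delta_\alpha(\beta)\Bigr|^2\ll N^{2d}\sum_{\alpha,\alpha'\in\cA}\ \sum_{\beta\in\OO_L}\Delta_\alpha(\beta)\Delta_{\alpha'}(\beta).
\end{equation}
Put $h=2m-3\ge3$, and let $\phi_0,\dots,\phi_h$ be the forms $\psi_k(\alpha\,\cdot)$ and $\psi_k(\alpha'\,\cdot)$. If two of them are proportional, then for given $\alpha$ the element $\alpha'$ lies on one of $O(1)$ $K$-lines. There are $O(|\cA|H^d)$ such pairs, and each has inner sum $O(N^{2d}(\log N)^{2m})$.

We claim that for every other pair, the inner sum is $O_{A,B}(N^{2d}(\log N)^{-A})$ for all $A$. After telescoping and relabeling, it is a signed sum of $O(1)$ expressions
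\[
Y=\sum_{\beta\in\cB_\alpha\cap\cB_{\alpha'}}\prod_{j=0}^hf_j(\phi_j(\beta)),\qquad f_0=\Lambda-\Lambda^\sharp,\quad f_j\in\{\Lambda,\Lambda^\sharp\}\ \ (j\ge1).
\]
All $\beta$ and $\phi_j(\beta)$ have size at most some $N'\asymp HN$. Choose a rational prime $q\in[10N',20N']$. Restrict each $f_j$ to $\|x\|\le N'$ and extend it by zero to $\OO_K/q$. The coefficients and pairwise determinants of the $\phi_j$ have height $H^{O(1)}$. So any two of them give an isomorphism $\OO_L/q\to(\OO_K/q)^2$.

The set $\cB_\alpha\cap\cB_{\alpha'}$ is a disjoint union of $H^{O(1)}$ products of $2d$ arithmetic progressions. Its indicator function is therefore a combination of additive characters of $\OO_L/q$ whose coefficients have absolute sum $(\log N)^{O_B(1)}$. Each character can be absorbed into $f_1$ and $f_2$. For $j\ge1$, choose $\kappa_j\in\ker\phi_j$ with $\phi_0(\kappa_j)=1$, and replace $\beta$ by $\beta+\sum_jy_j\kappa_j$, averaging over $y_j\in\OO_K/q$. The $j$th factor does not depend on $y_j$, so $h$ applications of the Cauchy--Schwarz inequality give
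\[
|Y|\ll q^{2d}(\log N)^{O_B(1)}\|f_0\|_{U^h(\OO_K/q)}.
\]
Parallelepipeds modulo $q$ with vertices in the box $\|x\|\le N'$ lift to parallelepipeds in $\OO_K$. Thus Theorem \ref{thm-kai}(b) bounds the last norm, and the claim follows.

Now take $B=2C+2m+3$. The right side of \eqref{eq-cs} is then $O(N^{4d}|\cA|^2(\log N)^{-2C-2})$. Together with Step 2, this gives \eqref{eq-target} for some $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Fix an identity \eqref{eq-support} for each support, and choose $S_0$ so that the constants $f/\ell_J$ are units outside $S_0$. Take large primes $p\ne p'$ that split completely in $K$, and add the places above them to $S_0$. Choose $P_v$ with $v(D(P_v))=1$ at one place above each of $p,p'$, and $P_v=(1,0)$ at the other places of $S_0$.

Let $\bP$ be a datum with minimal $\sigma$. The extension $K_k(\sqrt{u_0})/K_k$ is ramified above $w_0$, so every ideal class of $K_k$ contains good primes. By Lemma \ref{lem-neutral}, we may therefore take $\bP$ to be principal. By Lemma \ref{lem-neutral} again and Proposition \ref{prop-primes}, some datum with minimal $\sigma$ is realized by a point $P$. Put $b=D(P)$. Lemmas \ref{lem-realize} and \ref{lem-minimal} give
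\[
\dim\Sel(b)+\dim\Sel(-4b)\le\dim G^++\dim G^-.
\]

The map $f\mapsto J(f)$ embeds both $G^+$ and $G^-$ in $\cC(D)$. So the right side is at most $2r+2$. Suppose that $i\notin K$, $u\ell_J\in G^+$ and $u'\ell_J\in G^-$. A linear factor outside $J$ forces $u\equiv u'$ modulo squares, and a linear factor inside $J$ forces $u\equiv-u'$. These cannot both hold. Since $\{m\}\notin\cC(D)$, it follows that $J=\emptyset$ or $J=\mathbf 1$. In this case the right side is at most $r+2$. In both cases it is at most $e_Kr+2$.

Conversely, \eqref{eq-support} shows that $f(P)\in W_{K(i)}(b)$. Indeed, $(fu^2,fuw)$ evaluated at $P$ is a point of $E_b$, and if $u(P)=0$ then $f(P)\equiv b$ modulo squares. The valuations of $f(P)$ above $p_1,\dots,p_m$ recover $J$. So $\dim W_{K(i)}(b)\ge r+1$, and $\rk E_b(K(i))\ge2r$ by \eqref{eq-rank}. If $i\notin K$, then $\rk E_b(K(i))=2\rk E_b(K)$, because $E_b$ is its own quadratic twist by $-1$. Hence $\rk E_b(K)\ge e_Kr$, and equality holds in \eqref{eq-rank}.

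Lemma \ref{lem-torsion} gives the remaining assertions about $E_b$. Finally, $E_b$ has bad reduction above $p$, and $p$ is arbitrarily large, so we obtain infinitely many isomorphism classes.
\end{proof}

\section{Infinitely many curves of each rank}

A fixed form $D$ cannot work for all $K$, because $\cC(D)$ grows as $K$ acquires square roots. We therefore use forms with parameters, and choose the parameters in terms of $K$. We identify a set $J$ with the set of zeros of $\ell_J$.

\subsection{Producing supports and bounding $\cC(D)$}
Two identities with the same support produce a new support.

\begin{lem}\label{lem-halving}
Let $D=fg$ split into linear factors. Suppose that $\xi^4f+g=x^2$ and $\eta^4f+g=y^2$, where $x,y$ are forms and $\xi^4\ne\eta^4$ are constants. Then there is a support which contains a zero of $f$ if and only if $x=y$ at that zero.
\end{lem}

\begin{proof}
Put $\kappa=i/((\xi^2-\eta^2)(\xi^4-\eta^4))$ and
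\[
f'=-\kappa(\xi-\eta)^2(x-y)(\xi^2y-\eta^2x),\qquad g'=\kappa(\xi+\eta)^2(x+y)(\xi^2y+\eta^2x).
\]
Then $f'g'=D$ and $f'+g'=\bigl((1+i)(\eta x+\xi y)/(\xi^2-\eta^2)\bigr)^2$. At a zero of $f$ we have $x=\pm y$, and the sign decides which of the coprime forms $f',g'$ vanishes.
\end{proof}

Now let $D$ be a product of linear forms $\ell_j$ over a field with a discrete valuation $\ord$. Suppose that, after changing variables and multiplying $D$ by a square, the $\ell_j$ are integral. We call a set $T$ of even size a \emph{collision} if
\begin{itemize}
\item $\det(\ell_j,\ell_k)$ has order $1$ for distinct $j,k\in T$, and order $0$ for $j\in T$, $k\notin T$;
\item for some $l\notin T$, all $\det(\ell_j,\ell_l)$ with $j\ne l$ have order $0$.
\end{itemize}
We may take $\ell_j(Z_k)=\det(\ell_j,\ell_k)$. So for $k\in T$ and even $J$,
\begin{equation}\label{eq-collision}
\ord\bigl(r_k(J)/r_l(J)\bigr)\equiv|J\cap T|\pmod2.
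\end{equation}

\subsection{The cases $r\le4$}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We give a form over $\Q(\lambda)$, where $\lambda$ is a variable or a triple of variables, together with collisions along divisors of the parameter space over $\overline\Q$. If $J$ meets one of them in an odd number of points, then by \eqref{eq-collision} some ratio $r_k(J)/r_l(J)$ is not a square in $\overline\Q(\lambda)$. By Hilbert's irreducibility theorem, we can specialize $\lambda$ in $K$ so that these finitely many ratios are non-squares in $K(i)$, while avoiding any given proper closed subset. Then $\cC(D)$ is orthogonal to the collisions and to $\mathbf 1$, and we apply Theorem \ref{thm-criterion}. The condition $\{m\}\notin\cC(D)$ is automatic when $\ell_m$ is linear.

\emph{The case $r=0$.} Take $D=st(s-t)(s-\lambda t)$. The collisions $\{1,4\}$ at $\lambda=0$ and $\{3,4\}$ at $\lambda=1$ give $\dim\cC(D)\le1$.

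\emph{The case $r=1$.} Take $D=fg$ with $f=(1+\lambda)^2st$ and $g=(s-t)(s-\lambda^2t)$. Then $f+g=(s+\lambda t)^2$, so $\dim\cM(D)\ge2$. The collision $\{3,4\}$ at $\lambda=1$ gives $\dim\cC(D)\le2$.

\emph{The case $r=2$.} Put $X=(\lambda^2-1)^2$ and $Y=4\lambda^2$. Whenever $q_1-q_2=Xq_0$ and $q_2-q_3=Yq_0$, we have
\begin{equation}\label{eq-two}
\begin{aligned}
q_1q_2-(\lambda+1)^4q_0q_3&=\bigl(q_3-2\lambda(\lambda^2+1)q_0\bigr)^2,\\
q_2q_3-(1+i)^4q_0q_1&=\bigl(q_1-(\lambda^4-1)q_0\bigr)^2.
\end{aligned}
\end{equation}
These are identities \eqref{eq-support} for $D=-q_0q_1q_2q_3$. With $q_0=t$ and $q_3=s$ we get $\dim\cM(D)\ge3$. Since $D$ has degree $4$, also $\dim\cC(D)\le3$.

\emph{The case $r=3$.} Put $a_j=\lambda_j^2$ for $j=1,2,3$. For $\epsilon\in\{\pm1\}^3/\{\pm1\}$, put $\theta_\epsilon=\sum_{j<k}\epsilon_j\epsilon_ka_ja_k$. Take $D=fg$ with
\[
f=4t\prod_{j}(s+a_j^2t),\qquad g=\prod_\epsilon(s-\theta_\epsilon t).
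\]
For $\{j,k,l\}=\{1,2,3\}$, let $w_j=(s+a_j^2t)^2-(a_j^2-a_k^2)(a_j^2-a_l^2)t^2$. We have
\begin{equation}\label{eq-theta}
\theta_\epsilon+a_j^2=(\epsilon_ja_j+\epsilon_ka_k)(\epsilon_ja_j+\epsilon_la_l).
\end{equation}
It follows that the monic quartic $w_j^2-a_j^2f$ vanishes at every $\theta_\epsilon$, so $\lambda_j^4f+g=w_j^2$. At $\infty$ all the $w_j$ agree, and at $s/t=-a_j^2$ we have $-w_j=w_k=w_l$. By Lemma \ref{lem-halving}, there are supports that meet the zeros of $f$ in $\{\infty,-a_2^2\}$ and in $\{\infty,-a_3^2\}$. With the zero set of $f$ and with $\mathbf 1$, they give $\dim\cM(D)\ge4$.

By \eqref{eq-theta}, along a component of $a_j\pm a_k=0$ there is a collision consisting of $-a_j^2$, $-a_k^2$ and the two $\theta_\epsilon$ with $\epsilon_j\epsilon_k=\pm1$. The collisions for $a_1+a_2$, $a_1-a_2$ and $a_1+a_3$ are independent modulo $\mathbf 1$. Hence $\dim\cC(D)\le8-4=4$.

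\emph{The case $r=4$.} Keep $X,Y$ as above, put $(A,B,C)=(s,t,-s-t)$, and define
\[
L_1=XB-YA,\qquad L_2=XC-YB,\qquad L_3=XA-YC,
\]
\[
q_0=s^2+st+t^2,\qquad D=-ABC\,L_1L_2L_3\,q_0.
\]
Since $q_0=B^2-AC=C^2-AB$, the identities \eqref{eq-two} apply to $(q_1,q_2,q_3)=(BL_1,AL_2,CL_3)$. The substitution $(A,B,C)\mapsto(B,C,A)$ fixes $D$ and sends $L_1\mapsto L_2\mapsto L_3\mapsto L_1$. So $\cM(D)$ contains
\[
\{A,B,L_1,L_2\},\quad\{A,C,L_2,L_3\},\quad\{B,C,L_2,L_3\},\quad\{A,B,L_1,L_3\},\quad\mathbf 1,
\]
and these five vectors are independent.

For $j\ne k$, we have $\pm\det(L_j,L_k)=X^2+XY+Y^2=\lambda^8+14\lambda^4+1$, which has simple roots. If $\omega$ is either primitive cube root of unity, then $L_j(1,\omega)=\omega^{j-1}(\omega X-Y)$. Hence $\{L_1,L_2,L_3,t-\omega s\}$ is a collision at each root of $\omega X-Y$. In \eqref{eq-collision} we may take $k$ and $l$ to be the factors $L_1$ and $A$, which are defined over $K$. The two collisions and $\mathbf 1$ are independent, so $\dim\cC(D)\le8-3=5$. Finally, the zero set of $q_0$ meets each collision once, so it is not in $\cC(D)$.
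\end{proof}

\subsection{The case $r=5$}
Here the parameter space is an abelian surface, and we replace Hilbert's theorem by the following result.

\begin{thm}[{\cite[Theorem 1.3]{CDJLZ}}]\label{thm-hit}
Let $A$ be an abelian variety over $K$, and let $\Gamma\subseteq A(K)$ be a Zariski dense subgroup. Given finitely many ramified finite covers of $A$ by normal integral varieties, there is a coset of a finite index subgroup of $\Gamma$, none of whose points lifts to a $K$-point of any of the covers.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-ten}]
Since $i\in K$, the genus one curve $v^2=\xi^4-1$ is isomorphic over $K$ to $y^2=x^3-x$. Let $A$ be the product of two copies of it, with equations $v^2=\xi^4-1$ and $w^2=\eta^4-1$. By hypothesis, $A(K)$ is Zariski dense.

\emph{Step 1: a split form of degree $16$ over $K(A)$.} In the plane with coordinates $(m_1:m_2:m_3)$, put $h_0=m_1+m_2+m_3$ and $h_j=h_0-2m_j$. Then
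\begin{equation}\label{eq-heron}
h_0h_3+h_1h_2=4m_1m_2,\qquad h_0h_2+h_1h_3=4m_1m_3.
\end{equation}
We claim that there is a line $a_1m_1+a_2m_2+a_3m_3=0$ over $K(A)$ on which
\[
\Phi=\xi^4h_0h_3+h_1h_2\qquad\text{and}\qquad\Phi'=\eta^4h_0h_2+h_1h_3
\]
are both squares of linear forms. Work in the affine plane $m_1=1$, with points $m=(m_2,m_3)$ and the quadratic form $m\cdot m=m_2^2-m_3^2$. Put
\[
\mu=\frac{\xi^4+1}{v^2},\quad R=\frac{2\xi^2}{v^2},\quad\mu'=\frac{\eta^4+1}{w^2},\quad R'=\frac{2i\eta^2}{w^2},\quad O=(-\mu,0),\quad O'=(0,-\mu').
\]
Then $\mu^2-R^2=\mu'^2+R'^2=1$, and
\[
\Phi/v^2=(m-O)\cdot(m-O)-R^2,\qquad-\Phi'/w^2=(m-O')\cdot(m-O')-R'^2.
\]
For $\delta=O'-O$, the quantity $\delta\cdot\delta-(R-R')^2=2RR'$ is a square in $K(A)$. So there is an orthonormal basis $n,n'$ over $K(A)$ with $n\cdot\delta=R-R'$. Take the line $n\cdot(m-O)=R$, which is also the line $n\cdot(m-O')=R'$. On it, the two expressions above equal $(n'\cdot(m-O))^2$ and $(n'\cdot(m-O'))^2$. This proves the claim.

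The tangency of this line to $\Phi=0$ reads
\begin{equation}\label{eq-tangent}
a_3^2\mu^2-2a_1a_2\mu+a_1^2+a_2^2-a_3^2=0,
\end{equation}
and $\mu'$ satisfies the same equation with $a_2$ and $a_3$ exchanged. So $\xi$ and $\eta$ are algebraic over the field generated by the ratios of the $a_j$. Hence $(a_1:a_2:a_3)$ is a generic point of the plane.

Put $m_j=s_j^2$, and consider the conic $a_1s_1^2+a_2s_2^2+a_3s_3^2=0$. Let $\tau_j$ change the sign of $s_j$, and let $V=\{1,\tau_1,\tau_2,\tau_3\}$. The zeros of $h_j$ on the conic form a $V$-orbit $F_j$ of four points. The orbit $F_0$ lies over
\begin{equation}\label{eq-points}
(m_1:m_2:m_3)=(a_2-a_3:a_3-a_1:a_1-a_2),
\end{equation}
and for $F_j$ one changes the signs of $a_j$ and $m_j$ in this formula. By \eqref{eq-heron}, at each of these four points of the line, $\Phi$ is a square times $m_1m_2$ and $\Phi'$ is a square times $m_1m_3$. So all sixteen points are rational over $K(A)$. Parametrizing the conic by binary quadratic forms turns $D=h_0h_1h_2h_3$ into a square-free product of $16$ linear forms over $K(A)$.

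\emph{Step 2: supports.} By \eqref{eq-heron}, $F_0\cup F_3$ and $F_0\cup F_2$ are supports. With $u=s_1+s_2+s_3$, we have
\[
h_0u^4-h_1h_2h_3=2(h_0u+2s_1s_2s_3)^2,
\]
which is a form of the construction in \cite{Me}. Multiplying by $i$ shows that $F_0$ is a support. So every union of the $F_j$ lies in $\cM(D)$. Now apply Lemma \ref{lem-halving} to $\Phi$ and $(2s_1s_2)^2$, and to $\Phi'$ and $(2s_1s_3)^2$. This gives supports that meet $F_0$ in a $\tau_3$-orbit and in a $\tau_2$-orbit. Hence $\dim\cM(D)\ge6$, and this persists under specialization on a dense open subset of $A$.

\emph{Step 3: valuations.} Let $\cF=\overline\Q(A)$. Let $\cF_0$ be generated over $\overline\Q$ by the square roots of the ratios of the six forms $a_j\pm a_k$. By \eqref{eq-points} and its analogues, $\cF_0\subseteq\cF$, and the sixteen points are defined over $\cF_0$. Write $x_\pm=\sqrt{a_1\pm a_3}$ and $y_\pm=\sqrt{a_2\pm a_3}$. Solving \eqref{eq-tangent} gives, for suitable signs,
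\begin{equation}\label{eq-xi}
\xi^2=\frac{x_+y_++x_-y_-}{x_+y_-+x_-y_+},\qquad v=\frac{\pm2a_3}{x_+y_-+x_-y_+}.
\end{equation}
The same holds for $\eta^2$ and $w$ with $a_2,a_3$ exchanged. Thus $\xi^2,\eta^2\in\cF_0$ and $\cF=\cF_0(\xi,\eta)$.

We use two kinds of valuations of $\cF_0$. A \emph{line valuation} lies over one of the six lines $a_j=\pm a_k$. A \emph{point valuation} lies over the exceptional curve of the blow-up of one of the four points $(1:\pm1:\pm1)$. Both kinds have ramification index $2$ over the function field of the plane.

Over the lines $a_1=\pm a_3$ and $a_2=\pm a_3$, formula \eqref{eq-xi} shows that $\xi^2$ is a unit with non-constant residue. Over $a_1=\pm a_2$ it has even order, because it lies in a subfield that is unramified there. The analogous statements hold for $\eta^2$. So the line valuations are unramified in $\cF$. Their extensions to $\cF$ are prime divisors of $A_{\overline\Q}$, since $\xi$ or $\eta$ has non-constant residue.

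At a point valuation, one of $x_\pm$ and one of $y_\pm$ have order $1$, and their ratio has non-constant residue. The other two are units whose ratio has constant residue. So $\xi^2$ has order $\pm1$, and likewise $\eta^2$. By Kummer theory we conclude:
\begin{itemize}
\item[($*$)] if an element of $\cF_0^\times$ is a square in $\cF$, then its orders at all point valuations have the same parity.
\end{itemize}

\emph{Step 4: collisions.} At a line valuation over $a_1=a_2$, the conic has good reduction. The set $F_0\cup F_3$ reduces to the two points with $s_3=0$, and the other eight points stay distinct from these and from each other. On $F_0\cup F_3$, the local coordinate $s_3/s_1$ takes the values
\[
\pm\sqrt{\frac{a_1-a_2}{a_2-a_3}},\qquad\pm\sqrt{\frac{a_2-a_1}{a_2+a_3}},
\]
whose differences have order $1$. So we get two collisions, each the union of a $\tau_3$-orbit in $F_0$ and a $\tau_3$-orbit in $F_3$. Changing the sign of $\sqrt{a_1+a_3}$ fixes $F_0$ pointwise and exchanges the two orbits in $F_3$. Hence all four such unions are collisions at some line valuation. The other five lines behave symmetrically.

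Let $\cC'$ be the space of sets orthogonal to all these collisions. The indicator function of $J\in\cC'$ is affine on each $V$-torsor $F_j$. Its linear parts $\chi_j:V\to\F_2$ satisfy
\[
\chi_0(\tau_j)=\chi_j(\tau_j),\qquad\chi_k(\tau_j)=\chi_l(\tau_j)\qquad\text{for }\{j,k,l\}=\{1,2,3\}.
\]
So either all $\chi_j$ equal $\chi_0$, or each $\chi_j-\chi_0$ is the nonzero character that kills $\tau_j$. Thus $\dim\cC'=4+2+1=7$. Moreover, $\cC'$ contains $J_0=O_1\cup O_2\cup O_3$, where $O_j$ is a $\tau_j$-orbit in $F_j$. For every even $J\notin\cC'$, formula \eqref{eq-collision} gives a ratio $r_k(J)/r_l(J)$ whose square root defines a ramified cover of $A$.

Put $\Theta=r_k(J_0)/r_l(J_0)$, with $k\in F_1\setminus O_1$ and $l\in F_0$. Its square class can be computed over $\cF_0$. The conic has good reduction at the point valuations. Over $(1:1:1)$, the only points that meet are those in a common $\tau_j$-orbit in $F_j$, for $j=1,2,3$. Neither $k$ nor $l$ meets a point of $J_0$, so $\Theta$ has even order. Over $(1:1:-1)$, the points that meet are those in a $\tau_3$-orbit in $F_0$, a $\tau_2$-orbit in $F_1$ or a $\tau_1$-orbit in $F_2$, and they do so to order $1$. Now $k$ meets exactly one point of $J_0$, and $l$ meets none, so $\Theta$ has odd order. By ($*$), $\Theta$ is not a square in $\cF$.

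\emph{Step 5: specialization.} We look for a point of $A(K)$, outside any given proper closed subset, at which $\Theta$ and the ratios attached to all even $J\notin\cC'$ are non-squares. At such a point $\cC(D)\subsetneq\cC'$, so $\dim\cC(D)\le6$, and Theorem \ref{thm-criterion} completes the proof.

If $\sqrt\Theta$ defines a ramified cover, Theorem \ref{thm-hit} gives a Zariski dense set of such points. Otherwise it defines the \'etale double cover attached to some nonzero $T\in A^\vee[2]$. Away from the divisor of $\Theta$, the values of $\Theta$ on $A(K)$ are then a constant times the Kummer homomorphism $\delta_T:A(K)\to K^\times/K^{\times2}$.

This homomorphism is nontrivial. Indeed, the set of $T$ with $\delta_T=1$ is a module over $\operatorname{End}(A)=M_2(\Z[i])$. If it were nonzero, it would contain $A^\vee[1+i]$. This would give $A(K)=(1+i)A(K)$, which is impossible for an infinite finitely generated $\Z[i]$-module. So $\Theta$ takes non-square values on some coset of $2A(K)$. We translate this coset to $2A(K)$ and apply Theorem \ref{thm-hit} with $\Gamma=2A(K)$ to the translates of the ramified covers.
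\end{proof}

\end{document}
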